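\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\A}{\mathbf A}
\newcommand{\C}{\mathbf C}
\newcommand{\G}{\mathbf G}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\renewcommand{\P}{\mathbf P}
\newcommand{\mc}[1]{\mathcal #1}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lem]{Remark}

\title{A note on ellipticity and dominability of affine hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a very general complex affine hypersurface of degree $d\geq 5$
and large dimension is dominated by an affine space at each of its points, but
carries no nontrivial algebraic spray. The same holds for the complement of a
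very general projective hypersurface. Thus strong algebraic dominability does
not imply ellipticity in the sense of Gromov, even for simply connected affine
varieties. We also show that ellipticity does not descend along finite \'etale
covers.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{S:intro}

Let $V$ be a smooth irreducible complex variety. Following Gromov \cite{gromov},
one calls $V$ \emph{elliptic\/} if there are an algebraic vector bundle $E\to V$
and a morphism $E\to V$ that is the identity on the zero section and whose
restriction to each fiber $E_p$ is submersive at the origin. This is the basic
hypothesis of algebraic Oka theory \cite[Chapter 6]{forstneric}. Looking at one
fiber at a time, we see that an elliptic variety is \emph{strongly dominable\/}:
for each $p\in V$ there is a morphism $\A^M\to V$ that sends $0$ to $p$ and is
submersive there (cf.\ \cite{LT}). It is natural to ask whether such maps can
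always be assembled into a family, that is, whether the converse holds. This is
the analogue for open varieties of Gromov's question whether smooth projective
unirational varieties are elliptic.

We show here that the converse fails for the most familiar affine varieties.
Fix $d\geq 5$ and let the dimension be large. Then a very general affine
hypersurface of degree $d$ is strongly dominable and not elliptic, and so is the
complement of a very general projective hypersurface of degree $d$ (Theorem
\ref{T:main}). We also give a rational threefold that is not elliptic although
it has an elliptic \'etale cover of degree $4$. We know of no earlier example of
either kind. Gromov's question for projective varieties is not settled here; see
Remark \ref{R:projective}.

The two halves of the argument are independent. Ellipticity provides a map from
the affine line through the generic point of $V$, defined over the function
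field of $V$. Such maps survive specialization with no extension of the residue
field, and we rule them out by degenerating to a bundle of anisotropic affine
quadrics over a Calabi--Yau variety. For dominability, we construct a single
polynomial of degree $d$ whose zero locus has a polynomial parametrization that
persists when the lower-order terms are changed arbitrarily. A dimension count
shows that a general hypersurface has this polynomial as a linear section
through each of its points.

Both halves have precedents. The specialization principle is an affine relative
of Matsusaka's theorem on ruled varieties \cite[IV.1.6]{kollar-book}. Hotchkiss
\cite{hotchkiss} and B\"ohning, Graf von Bothmer, Pirutka and Zhang \cite{BBPZ}
degenerated hypersurfaces of bounded degree and arbitrary dimension to quadric
bundles in order to prove stable irrationality, and our family is of the same
type. The parametrization is a polynomial form of Morin's induction for
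unirationality (see \cite{HMP}), and the result on linear sections is a variant
of the universality theorem of Kazhdan and Ziegler \cite{KZ}. The closest earlier
examples are those of Dubouloz and Kishimoto \cite{DK}, who found affine
varieties that are covered by images of $\A^1$ but contain no cylinder. In the
positive direction, Kaliman and Zaidenberg \cite{cubic} proved that smooth
projective cubic hypersurfaces of dimension at least $2$ are elliptic.

Section \ref{S:special} contains the specialization principle, which we apply to
hypersurfaces in section \ref{S:degen}. Sections \ref{S:model} and
\ref{S:sections} deal with dominability. The threefold is described in section
\ref{S:threefold}, and the results are assembled in section \ref{S:main}.

\section{Specializing sprays}\label{S:special}

Let $V$ be an integral variety over an algebraically closed field of
characteristic $0$. By a \emph{spray\/} on $V$ we mean a morphism
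$\phi:W\times\A^r\to V$, with $W\subset V$ dense and open, such that
$\phi(w,0)=w$. It is \emph{trivial\/} if $\phi(w,a)=w$ for all $a$. Trivializing
$E$ over an open set, we see that an elliptic variety of positive dimension has
a nontrivial spray.

Given a field extension $L$ of the base field and a point $p\in V(L)$, a
\emph{polynomial curve through $p$\/} is a nonconstant $L$-morphism
$\A^1_L\to V_L$ sending $0$ to $p$. It is essential that we do not allow
ourselves to enlarge $L$.

\begin{lem}\label{L:spray}
If $V$ has a nontrivial spray and $K$ is its function field, then there is a
polynomial curve through the generic point $\eta\in V(K)$.
\end{lem}
\begin{proof}
Restricting the spray to $\eta$ gives a nonconstant morphism $\A^r_K\to V_K$
sending $0$ to $\eta$. Since $K$ is infinite, some $a\in K^r$ is not sent to
$\eta$. Restrict to the line through $0$ and $a$.
\end{proof}

For a field $\kappa\supset\C$, write $\kappa\{t\}=\bigcup_e\kappa((t^{1/e}))$ for
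the field of Puiseux series, with its valuation $v$. Its value group is $\Q$ and
its residue field is $\kappa$. Set $\Omega=\C\{t\}$, which is algebraically
closed.

\begin{prop}\label{P:special}
Let $\mc W$ be a closed subscheme of affine space over $\C[[t]]$ such that
$\mc W_\Omega$ is integral of dimension $n$. Let $\xi$ be a $\kappa$-point of the
special fiber $\mc W_0$, for some field $\kappa\supset\C$. Suppose that
\begin{enumerate}
\item $\mc W$ is smooth over $\C[[t]]$ at $\xi$;
\item the coordinates of $\xi$ generate a field of transcendence degree $n$ over
$\C$;
\item there is no polynomial curve through $\xi$ in $\mc W_0$.
\end{enumerate}
Then every spray on $\mc W_\Omega$ is trivial.
\end{prop}
\begin{proof}
By Hensel's lemma, $\xi$ lifts to a point $\delta\in\mc W(\kappa[[t]])$. Elements
of $\kappa[[t]]$ whose residues are algebraically independent over $\C$ are
algebraically independent over $\Omega$: given a relation, scale it so that the
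least valuation of a coefficient is $0$, and reduce. By (2), the point $\delta$
therefore lies over the generic point of $\mc W_\Omega$, and it embeds the
function field of $\mc W_\Omega$ in $L=\kappa\{t\}$.

Suppose there is a nontrivial spray. By Lemma \ref{L:spray}, there is a
polynomial curve
$$\gamma(s)=\delta+c_1s+\cdots+c_es^e$$
in $\mc W_L$, where the $c_j$ are vectors over $L$ that are not all zero. Let
$v(c_j)$ be the least valuation of an entry of $c_j$, and let $\theta\in\Q$ be
the maximum of $-v(c_j)/j$ over the nonzero $c_j$. All coefficients of
$\gamma(t^\theta s)$ are integral, and for some $j\geq 1$ an entry of the
coefficient of $s^j$ is a unit. The reduction of $\gamma(t^\theta s)$ is thus a
polynomial curve through $\xi$ in $\mc W_0$, contrary to (3).
\end{proof}

To verify (3) we will use the following observation.

\begin{lem}\label{L:aniso}
Let $q$ be an anisotropic quadratic form over a field $\kappa$ and let $y(s)$ be
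a vector of polynomials over $\kappa$. If $q(y(s))$ is constant, so is $y(s)$.
\end{lem}
\begin{proof}
If $y(s)$ has degree $e>0$ and leading coefficient $c$, then the coefficient of
$s^{2e}$ in $q(y(s))$ is $q(c)\neq 0$.
\end{proof}

\section{Degenerating to anisotropic quadrics}\label{S:degen}

Fix $d\geq 5$ and $N\geq 6$, and set $r=\lfloor N/2\rfloor$. Choose quadratic
forms $g_0,\ldots,g_{r-1}$ over $\overline\Q$ in the variables
$x_0,\ldots,x_{2r-1}$ that define a smooth complete intersection
$Z\subset\P^{2r-1}$. It is irreducible of dimension $r-1\geq 2$ and has trivial
canonical bundle, so it is not uniruled. After a linear change of coordinates we
may assume that $(1:0:\cdots:0)\in Z$ and that the functions $z_i=x_i/x_0$ with
$1\leq i\leq r-1$ are local parameters at this point. Set
$$a_i=x_0^{d-5}x_i\qquad(0\leq i\leq r-1).$$
If $N$ is odd there is one more variable $x_{2r}$, and we also set
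$$g_r=x_{2r},\qquad a_r=x_0^{d-4}x_1x_2.$$
In either case there are $N-r$ forms $g_i$, they cut out $Z$ transversally in
$\P^{N-1}$, each $a_i$ has positive degree, and each $a_ig_i^2$ has degree $d$.

\begin{prop}\label{P:degen}
Let $h\in\C[x_0,\ldots,x_{N-1}]$ be any polynomial for which the hypersurface
\begin{equation}\label{Eq:family}
\sum_i a_ig_i^2+t^2(x_0^d-1)+t^3h=0
\end{equation}
in $\A^N_\Omega$ is integral. Then every spray on this hypersurface is trivial.
\end{prop}
\begin{proof}
Introduce a variable $y_i$ for each $g_i$, and define $\mc W$ over $\C[[t]]$ by
$$g_i(x)=ty_i,\qquad \sum_i a_i(x)y_i^2+x_0^d-1+th(x)=0.$$
Eliminating the $y_i$ identifies $\mc W_\Omega$ with \eqref{Eq:family}. The
special fiber is
\begin{equation}\label{Eq:special}
g_i(x)=0,\qquad \sum_i a_i(x)y_i^2+x_0^d=1.
\end{equation}
The last equation forces $x\neq 0$, so we have a morphism $\mc W_0\to Z$. Let
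$z=(1,z_1,z_2,\ldots)$ be the generic point of $Z$ and write $x=\lambda z$. The
generic fiber of $\mc W_0\to Z$ is the hypersurface
$$T:\quad\sum_i\lambda^{\deg a_i}a_i(z)y_i^2+\lambda^d=1$$
in $\G_m\times\A^{N-r}$ over $\C(Z)$. It is integral, being a flat family over
$\G_m$ of quadrics of rank at least $3$. Let $\kappa$ be its function field and
$\xi\in\mc W_0(\kappa)$ its generic point. We check the hypotheses of Proposition
\ref{P:special}.

The differentials $dg_i$ are independent at $\xi$ and involve only the $dx_j$,
while the last equation in \eqref{Eq:special} has nonzero derivative in $y_0$.
This gives (1). The transcendence degree of $\kappa$ is $(r-1)+(N-r)=N-1$, which
gives (2).

The diagonal form $q=\langle a_i(z)\rangle$ is a subform of
$\langle 1,z_1,\ldots,z_{r-1},z_1z_2\rangle$. Our local parameters embed $\C(Z)$
in $\C((z_1))\cdots((z_{r-1}))$, and the coefficients of $q$ have distinct values
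in $\Z^{r-1}/2\Z^{r-1}$, so $q$ is anisotropic over $\C(Z)$. Now
$(\lambda,y)=(1,0)$ is a smooth $\C(Z)$-point of $T$. By the Lang--Nishimura
lemma, there is no rational map from $T$ to the projective quadric $q=0$; in
other words, $q$ remains anisotropic over $\kappa$. Since $\deg a_i\equiv d$
modulo $2$ for all $i$, the form $\langle a_i(\lambda z)\rangle$ is similar to
$q$, and it too is anisotropic over $\kappa$.

Let $(x(s),y(s))$ be polynomials over $\kappa$ that satisfy \eqref{Eq:special}
and take the value $\xi$ at $s=0$. The induced map $\A^1_\kappa\to Z_\kappa$
passes through the generic point of $Z$, so it is constant because $Z$ is not
uniruled. Hence $x(s)=\mu(s)x(0)$ for a polynomial $\mu$. As $x$ vanishes nowhere
on $\mc W_0$, the polynomial $\mu$ has no zeros, and $x(s)$ is constant. Lemma
\ref{L:aniso} now shows that $y(s)$ is constant. This proves (3).
\end{proof}

\begin{cor}\label{C:no sprays}
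Let $d\geq 5$ and $N\geq 6$. Let $f$ be a polynomial and $F$ a form, both of
degree $d$ in $N$ variables over $\C$, each with coefficients algebraically
independent over $\Q$. Every spray on each of the varieties
$$\{f=0\}\subset\A^N,\qquad\{F=1\}\subset\A^N,\qquad\P^{N-1}\setminus\{F=0\}$$
is trivial.
\end{cor}
\begin{proof}
Let $h$ be a polynomial of degree $d$ with algebraically independent complex
coefficients. The coefficients of \eqref{Eq:family} are then algebraically
independent over $\Q$, and in particular the hypersurface is integral. Since
$\Omega$ is algebraically closed of the same cardinality as $\C$, there is an
isomorphism of fields $\C\to\Omega$ taking $f$ to the left side of
\eqref{Eq:family}. Proposition \ref{P:degen} gives the first case. If instead $h$
is a form of degree $d$ with algebraically independent coefficients, there is an
isomorphism taking $F$ to $F'=\sum a_ig_i^2+t^2x_0^d+t^3h$. The hypersurface
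\eqref{Eq:family} is $\{F'=t^2\}$, which is isomorphic to $\{F'=1\}$ by scaling.
This gives the second case.

For the third, note that $\{F=1\}\to\P^{N-1}\setminus\{F=0\}$ is a finite \'etale
cover. Let $\phi$ be a spray on the target defined on $W\times\A^r$, and let $W'$
be the preimage of $W$. The composite of $\phi$ with $W'\times\A^r\to
W\times\A^r$ lifts to the cover along $W'\times\{0\}$, hence everywhere, since
$\A^r$ is simply connected. The lift is a spray on $\{F=1\}$, so it is trivial,
and therefore so is $\phi$.
\end{proof}

\section{Solving equations with arbitrary lower-order terms}\label{S:model}

Fix a tuple $\mathbf d=(d_1,\ldots,d_c)$ of positive integers. Let
$g:\A^m\to\A^c$ be a polynomial map such that $\deg g_i\leq d_i$, $g(0)=0$, and
$dg(0)$ is surjective. Write $\mc P$ for the vector space of polynomial maps
$P:\A^m\to\A^c$ with $\deg P_i<d_i$ for all $i$. We will call $g$ a \emph{model
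of type $\mathbf d$\/} if there is a morphism
$$\sigma:\mc P\times\A^M\to\A^m$$
such that
\begin{enumerate}
\item $(g+P)(\sigma(P,w))=0$ for all $P$ and $w$;
\item $\sigma(0,0)=0$, and the differential of $w\mapsto\sigma(0,w)$ at $0$ has
image $\ker dg(0)$.
\end{enumerate}
These conditions have the following consequence. If $b$ ranges over the constant
maps in $\mc P$, then
\begin{equation}\label{Eq:submersive}
(b,w)\mapsto\sigma(b,w)\in\A^m\quad\text{is submersive at }(0,0).
\end{equation}
Indeed, the image of its differential contains $\ker dg(0)$ by (2), and $dg(0)$
maps this image onto $\C^c$ because $g(\sigma(b,w))=-b$.

\begin{prop}\label{P:model}
There are models of every type.
\end{prop}
\begin{proof}
We use induction on $\max d_i$. If all $d_i$ equal $1$, take $g$ to be the
identity of $\A^c$, with $M=0$ and $\sigma(P)=-P$.

In general, let $I$ be the set of pairs $(i,\alpha)$ with $1\leq i\leq c$ and
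$\alpha\in\Z_{\geq 0}^c$ such that $1\leq|\alpha|\leq d_i-1$. By induction there
is a model $h=(h_{i\alpha}):\A^{m'}\to\A^I$ of type
$(d_i-|\alpha|)_{(i,\alpha)\in I}$, with associated morphism $\sigma'$. For each
$\alpha\neq 0$ choose an index $j(\alpha)$ with $\alpha_{j(\alpha)}>0$. In
variables $x\in\A^{m'}$, $s\in\A^c$, and $z\in\A^I$, define
$$g_i(x,s,z)=s_i+\sum_\alpha\Bigl(h_{i\alpha}(x)s^\alpha+
z_{i\alpha}\frac{s^\alpha}{s_{j(\alpha)}}\Bigr).$$
Here and below the sum is over the $\alpha$ with $(i,\alpha)\in I$. We have
$\deg g_i\leq d_i$, $g(0)=0$, and
$dg_i(0)=ds_i+\sum_{|\alpha|=1}dz_{i\alpha}$. So $dg(0)$ is surjective, and its
kernel projects isomorphically onto the $(x,z)$-coordinates.

The idea is to find a $c$-dimensional affine subspace on which $g+P$ is a
translation. For $b\in\A^I$, put $\zeta_{i\alpha}(s)=z_{i\alpha}+
b_{i\alpha}s_{j(\alpha)}$. Then
$$(g_i+P_i)(x,s,\zeta(s))=s_i+\sum_\alpha(h_{i\alpha}(x)+b_{i\alpha})s^\alpha
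+\Bigl[\sum_\alpha z_{i\alpha}\frac{s^\alpha}{s_{j(\alpha)}}
+P_i(x,s,\zeta(s))\Bigr].$$
The expression in brackets has total degree less than $d_i$ in $(x,s)$. We may
therefore write it as
$$\rho_i(x)+\sum_\alpha R_{i\alpha}(x)s^\alpha,\qquad
\deg R_{i\alpha}<d_i-|\alpha|.$$
The coefficients of $\rho$ and $R$ are polynomials in $(P,z,b)$, and they vanish
whenever $P=0$ and $z=0$. Now set
$$x=\sigma'(b+R,w),\qquad s=-\rho(x),\qquad \sigma(P,(z,b,w))=(x,s,\zeta(s)).$$
This defines a morphism $\sigma$. Since $h(x)+b+R(x)=0$, the value of $g+P$ at
$(x,s,\zeta(s))$ is $s+\rho(x)=0$. This proves (1).

For (2), take $P=0$. When $z=0$ the value of $\sigma$ is $(\sigma'(b,w),0,0)$.
Thus $\sigma$ sends the origin to the origin, and by \eqref{Eq:submersive} the
image of its differential contains all the $x$-directions. When $b=0$ the last
component of $\sigma$ is $z$. The image of the differential therefore projects
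onto the $(x,z)$-coordinates. It lies in $\ker dg(0)$ by (1), so it equals
$\ker dg(0)$.
\end{proof}

\begin{cor}\label{C:dominate}
Let $g:\A^m\to\A^1$ be a model of type $(d)$ and let $f$ be a polynomial of
degree at most $d$ on $\A^N$. Suppose that $p\in\A^N$ and a linear map
$u:\C^m\to\C^N$ satisfy $f(p+u(y))=g(y)$. Then $p$ is a smooth point of
$\{f=0\}$, and there is a morphism from an affine space to $\{f=0\}$ that sends
$0$ to $p$ and is submersive there.
\end{cor}
\begin{proof}
We have $f(p)=0$ and $df(p)\circ u=dg(0)\neq 0$, which gives the first claim. For
$b\in\A^N$, the polynomial $P_b(y)=f(p+b+u(y))-g(y)$ has degree less than $d$,
and $P_0=0$. Hence
$$\psi(b,w)=p+b+u(\sigma(P_b,w))$$
is a morphism $\A^N\times\A^M\to\{f=0\}$ with $\psi(0,0)=p$. The derivative of
$\psi$ in the $w$-directions has image
$$u(\ker dg(0))=u(\C^m)\cap\ker df(p).$$
Any $b\in\ker df(p)$ differs from $d\psi(b,0)$ by an element of this subspace. It
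follows that $d\psi$ maps onto $\ker df(p)$.
\end{proof}

\section{Linear sections of a general hypersurface}\label{S:sections}

We now verify the hypothesis of Corollary \ref{C:dominate} at every point of a
general hypersurface. For a form $F$ of degree at least $2$ on $\C^n$, let
$\beta(F)$ be the codimension of the locus $\{\nabla F=0\}$ in $\C^n$. Fix $d$
and $m$, and let $D$ be the dimension of the space of polynomials on $\C^m$ of
degree at most $d$ with no constant term.

\begin{lem}\label{L:universal}
Let $f=f_1+\cdots+f_d$ be a polynomial on $\C^n$, with $f_j$ homogeneous of
degree $j$. If $f_1\neq 0$ and $\beta(f_j)\geq 2D$ for $2\leq j\leq d$, then
$$\Phi:\Hom(\C^m,\C^n)\to\C^D,\qquad u\mapsto f\circ u,$$
is surjective.
\end{lem}
\begin{proof}
If $u$ is a critical point of $\Phi$, some nonzero functional $\mu$ kills the
image of $d\Phi(u)$. Write $\mu_j$ for its restriction to the forms of degree
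$j$. Varying $u$ by maps of rank one, we obtain the vector equation
\begin{equation}\label{Eq:critical}
\sum_j\mu_j\bigl(\ell\cdot(\nabla f_j)\circ u\bigr)=0
\end{equation}
for every linear form $\ell$ on $\C^m$.

Fix $\mu$ and let $j$ be the largest index with $\mu_j\neq 0$. If $j=1$ there are
no solutions, since $f_1\neq 0$. Suppose $j\geq 2$. Powers of linear forms span
the forms of degree $j$, so we may choose coordinates on $\C^m$ with
$\mu_j(y_1^j)\neq 0$. Write $u(y)=\sum y_iu_i$, take $\ell=y_1$, and fix
$u_2,\ldots,u_m$. The left side of \eqref{Eq:critical} then has degree at most
$j-1$ in $u_1$, and its part of degree $j-1$ is $\mu_j(y_1^j)\nabla f_j(u_1)$.
Intersecting with the hyperplane at infinity, we see that the solutions $u_1$
have codimension at least $\beta(f_j)\geq 2D$. Letting $\mu$ vary in $\P^{D-1}$,
we conclude that the critical locus of $\Phi$ has codimension greater than $D$.

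The fiber $\Phi^{-1}(0)$ is nonempty and has codimension at most $D$, so it
contains a point where $\Phi$ is submersive. Thus the image of $\Phi$ contains a
neighborhood of $0$. It is stable under $g(y)\mapsto g(\lambda y)$ for all
$\lambda\in\C^\ast$, so it is all of $\C^D$.
\end{proof}

\begin{lem}\label{L:codim}
Let $j\geq 2$ and $1\leq B\leq k=\lfloor n/2\rfloor$. The forms $F$ of degree $j$
on $\C^n$ with $\beta(F)<B$ make up a closed cone of codimension at least
$3(k-B+1)$.
\end{lem}
\begin{proof}
The cone is closed by semicontinuity of fiber dimension. Choose distinct numbers
$c_1,\ldots,c_k$ and consider the forms
$$\sum_{i=1}^k\Bigl(\varphi_0(c_i)x_{2i}^j+\varphi_1(c_i)x_{2i-1}x_{2i}^{j-1}
+\varphi_2(c_i)x_{2i-1}^2x_{2i}^{j-2}\Bigr),$$
where the $\varphi_a$ are polynomials of degree at most $k-B$. If the $\varphi_a$
are not all zero, at least $B$ of the $k$ summands are nonzero. The summands
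involve disjoint sets of variables, so each nonzero one contributes at least $1$
to $\beta$. We have found a linear space of dimension $3(k-B+1)$ that meets the
cone only at $0$.
\end{proof}

\begin{prop}\label{P:dominable}
For each $d\geq 2$ there is an integer $N(d)$ with the following property. If
$N\geq N(d)$, and $f$ is a general polynomial and $F$ a general form of degree
$d$ in $N$ variables, then $\{f=0\}$, $\{F=1\}$, and $\P^{N-1}\setminus\{F=0\}$
are strongly dominable.
\end{prop}
\begin{proof}
By Proposition \ref{P:model}, there is a model $g:\A^m\to\A^1$ of type $(d)$.
Take $N(d)=12D+1$. For $n=N$ or $n=N-1$ and $B=2D$, the codimension in Lemma
\ref{L:codim} is at least $3N/2-6D>N$.

For fixed $p\in\A^N$ and $2\leq j\leq d$, the map sending $f$ to the part of
degree $j$ of $f(p+x)$ is linear and surjective. The pairs $(f,p)$ for which this
part has $\beta<2D$ thus have codimension greater than $N$, and a general $f$
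occurs in no such pair. A general $f$ also has $df(p)\neq 0$ whenever $f(p)=0$.
So Lemma \ref{L:universal} applies to $f(p+x)$ at every zero $p$ of $f$, and
Corollary \ref{C:dominate} shows that $\{f=0\}$ is strongly dominable.

Next, let $H_i\subset\C^N$ be the hyperplane $x_i=0$. For $p\notin H_i$, the map
$F\mapsto F(p+x)|_{H_i}$ identifies forms of degree $d$ with polynomials of
degree at most $d$ on $H_i$. By the same count, for general $F$, all $i$, and all
$p\notin H_i$, the parts of degree $2,\ldots,d$ of this polynomial have
$\beta\geq 2D$. Suppose $F(p)=1$, so that $dF(p)\neq 0$. We claim that there is an
$i$ with $p\notin H_i$ and $dF(p)|_{H_i}\neq 0$. If $p$ has two nonzero
coordinates this is clear, since $dF(p)$ vanishes on at most one $H_i$. If $p$
lies on the $i$th axis, it holds because the monomials $x_i^{d-1}x_l$ occur in
$F$. We may therefore apply Lemma \ref{L:universal} to $F(p+x)-1$ on $H_i$, and
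then Corollary \ref{C:dominate} to $F-1$. Hence $\{F=1\}$ is strongly dominable,
and so is its \'etale image $\P^{N-1}\setminus\{F=0\}$.
\end{proof}

\section{A quotient of an elliptic threefold}\label{S:threefold}

If we give up simple connectedness and allow quasi-affine varieties, anisotropy
can be arranged without any degeneration. The group $G=(\Z/2\Z)^2$ acts on the
quadric
$$Q=\{x_0^2+x_1^2+x_2^2+x_3^2=1\}\cong\SL_2$$
by changing an even number of the signs of $x_1,x_2,x_3$. The action is free on
the complement $Y$ of the three conics along which two of $x_1,x_2,x_3$ vanish.

\begin{prop}\label{P:threefold}
The variety $Y$ is elliptic. The quotient $S=Y/G$ is a smooth rational threefold
that is strongly dominable and Oka, and every spray on $S$ is trivial.
\end{prop}
\begin{proof}
Recall that a smooth variety is \emph{flexible\/} if each tangent space is spanned
by velocity vectors of $\G_a$-actions. Composing finitely many such actions shows
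that a flexible variety is elliptic. The group $\SL_2$ is flexible, and by the
main theorem of \cite{FKZ}, removing a closed subset of codimension at least $2$
from a smooth flexible quasi-affine variety leaves a flexible variety. So $Y$ is
elliptic. It is therefore strongly dominable and Oka \cite{gromov}, and both
properties pass to the base of a finite \'etale cover (for the second, see
\cite[\S 5.6]{forstneric}).

In terms of the invariants $a=x_1^2$, $b=x_2^2$, $c=x_3^2$, and $w=x_1x_2x_3$,
the variety $S$ is the open subset of
$$x_0^2+a+b+c=1,\qquad abc=w^2$$
where at most one of $a,b,c$ vanishes. Putting $\omega=w/ab$, we see that its
function field $K$ is that of
\begin{equation}\label{Eq:conic}
x_0^2+ab\,\omega^2=1-a-b.
\end{equation}
This equation is linear in $a$, so $S$ is rational. We may also view
\eqref{Eq:conic} as a conic over $\C(a,b)$. It has the point
$(\sqrt{1-a-b},0)$ over $L=\C((a))((b))$, so $K$ embeds over $\C(a,b)$ in a purely
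transcendental extension of $L$. The form $\langle 1,a,b,ab\rangle$ is anisotropic
over $L$. Hence $\langle 1,a,b,c\rangle\cong\langle 1,a,b,ab\rangle$ is
anisotropic over $K$.

Consider a morphism $\A^1_K\to S_K$ sending $0$ to the generic point. The
polynomials $a(s),b(s),c(s)\in K[s]$ are pairwise coprime and their product is a
square. It follows that $a(s)=aA(s)^2$, $b(s)=bB(s)^2$, and $c(s)=cC(s)^2$ for
some $A,B,C\in K[s]$. Then
$$x_0(s)^2+aA(s)^2+bB(s)^2+cC(s)^2=1,$$
and the morphism is constant by Lemma \ref{L:aniso}. Lemma \ref{L:spray}
completes the proof.
\end{proof}

\section{The main theorem}\label{S:main}

As usual, a property holds for a \emph{very general\/} polynomial if it holds
outside a countable union of proper closed subsets of the space of coefficients.

\begin{thm}\label{T:main}
Let $d\geq 5$ and let $N\geq N(d)$, with $N(d)$ as in Proposition
\ref{P:dominable}. Let $f$ be a very general polynomial and $F$ a very general
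form of degree $d$ in $N$ variables over $\C$, and let $V$ be one of the smooth
affine varieties
$$\{f=0\},\qquad\{F=1\},\qquad\P^{N-1}\setminus\{F=0\}.$$
\begin{enumerate}
\item The variety $V$ is strongly dominable.
\item Every spray on $V$ is trivial.
\item For no $k\geq 0$ is $V\times\A^k$ elliptic.
\item In the first two cases $V$ is simply connected, and in the third it is
rational.
\end{enumerate}
Moreover, in every dimension at least $3$ there is a smooth rational variety
that has an elliptic finite \'etale cover and is not elliptic.
\end{thm}
\begin{proof}
Parts (1) and (2) are Proposition \ref{P:dominable} and Corollary
\ref{C:no sprays}. If $V\times\A^k$ were elliptic, it would have a spray
$W\times\A^r\to V\times\A^k$ that is submersive on each $\{w\}\times\A^r$ at the
origin. Restricting it to a slice $V\times\{a\}$ that meets $W$ and projecting to
$V$ would give a nontrivial spray on $V$. This proves (3).

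The variety $\{F=1\}$ is the Milnor fiber of an isolated singularity, so it has
the homotopy type of a bouquet of $(N-1)$-spheres \cite{milnor}. Both it and
$\{f=0\}$ are complements of smooth hyperplane sections in smooth hypersurfaces
of degree $d$ in $\P^N$, so they are diffeomorphic by Ehresmann's theorem for
pairs. This proves (4).

For the last statement take $S\times\A^k$, with $S$ as in Proposition
\ref{P:threefold}. Its cover $Y\times\A^k$ is elliptic, and the argument for (3)
shows that $S\times\A^k$ is not.
\end{proof}

\begin{remark}
Parts (2) and (3) hold for all $N\geq 6$; only (1) needs the dimension to be
large, and we have made no attempt to optimize $N(d)$. The bound $d\geq 5$ comes
from the terms $a_ig_i^2$ in \eqref{Eq:family}, where $g_i$ must be a quadric to
keep $Z$ from being uniruled and $a_i$ must be nonconstant to make the form
anisotropic. We leave the degrees $3$ and $4$ open.
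\end{remark}

\begin{remark}\label{R:projective}
The argument uses in an essential way that $V$ is not complete. The rescaling in
Proposition \ref{P:special} works because a polynomial has its only pole at a
rational point. A rational curve on a projective variety can instead degenerate
to a constant map with a Galois orbit of curves attached. Indeed, smoothing such
combs is how Koll\'ar \cite{kollar-local} constructs rational curves through a
given point of a smooth projective rationally connected variety over a local
field. A negative answer to Gromov's question for projective varieties would
seem to require a global obstruction.
\end{remark}

\end{document}
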